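\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Supercritical stochastic multi-solitons without modulation]{Multi-solitons to mass-supercritical stochastic nonlinear Schr\"odinger equations: a proof without modulation}
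\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multi-solitons, mass-supercriticality, stochastic nonlinear Schr\"odinger equations, generalized kernel}
\subjclass[2020]{60H15, 35C08, 35Q55}

\begin{abstract}
R\"ockner, Su, Sun and Zhang constructed multi-solitons for the focusing mass-supercritical nonlinear Schr\"odinger equation with linear multiplicative noise. We give a short proof of their theorem, in all dimensions, for the same exponents and noises, and with the same rates. The solitons are not modulated. Instead, the neutral and the hyperbolic components of the remainder are controlled together by one linear system of ordinary differential equations with constant coefficients. With an energy estimate, this closes a bootstrap on a single quantity. The approximating equations are globally Lipschitz, so no Strichartz or local smoothing estimate is needed.
\end{abstract}

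\maketitle
\tableofcontents

\section{Introduction and formulation of main results}

\subsection{Introduction}
This paper concerns the long time behavior of the stochastic nonlinear Schr\"odinger equation
\begin{equation}\label{SNLS}
dX=i\Delta X\,dt+if(X)\,dt-\mu X\,dt+\sum_{l=1}^N i\phi_l(x)g_l(t)X\,dB_l,\qquad f(z)=|z|^{p-1}z, \tag{SNLS}
\end{equation}
on $\R^d$, $d\ge1$. Throughout, $1+\frac4d<p<1+\frac4{(d-2)_+}$, so that the nonlinearity is mass-supercritical and energy-subcritical. The $B_l$ are independent real Brownian motions on a filtered probability space $(\Omega,\mathscr F,\{\mathscr F_t\},\mathbb P)$, the functions $\phi_l$ and $g_l$ are real, and $\mu=\frac12\sum_l\phi_l^2g_l^2$. A multi-soliton is a solution which approaches a sum of solitary waves as $t\to\infty$.

Without noise, multi-solitons were obtained by Merle \cite{M90} in the mass-critical case and by Martel and Merle \cite{MM06} in the subcritical case. The latter proof solves the equation backward from a sequence of large times. It controls the solutions by modulation theory and a localized energy of the type introduced in \cite{MMT06}. In the supercritical case the solitons are linearly unstable, and C\^ote, Martel and Merle \cite{CMM11} added a topological argument to select the final data.

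With noise, R\"ockner, Su and Zhang \cite{RSZ23} treated $p\le1+\frac4d$, using the rescaling approach of \cite{BRZ16,HRZ19}. The supercritical case was settled by R\"ockner, Su, Sun and Zhang \cite{RSSZ25}, who combined that approach with the method of \cite{CMM11}. To our knowledge theirs is the only existing proof. Our aim is to give a simpler one. No result of \cite{RSZ23} or \cite{RSSZ25} is assumed.

\subsection{Main results}
Fix $\alpha\in(\frac13,\frac12)$. Write $y_{st}=y(t)-y(s)$, and let $\mathbb B_{jl}(s,t)=\int_s^tB_{j,sr}\,dB_l(r)$ be the It\^o integral. Almost surely, $B_{st}=O(|t-s|^\alpha)$ and $\mathbb B(s,t)=O(|t-s|^{2\alpha})$ on compact intervals. A path $y$ is \emph{controlled by $B$}, with derivative $(y'_j)$, if $y$ and $y'_j$ are locally $\alpha$-H\"older and $y_{st}=\sum_jy'_j(s)B_{j,st}+O(|t-s|^{2\alpha})$ locally. The rough integral $\int y\,dB_l$ is the limit of the Riemann sums built from the first two terms on the right of
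\begin{equation}\label{sew}
\int_s^ty\,dB_l=y(s)B_{l,st}+\sum_jy_j'(s)\mathbb B_{jl}(s,t)+O(|t-s|^{3\alpha}).
\end{equation}
It satisfies \eqref{sew}, and it agrees almost surely with the It\^o integral when $y,y'$ are adapted \cite[Theorem 4.10 and Proposition 5.1]{FH14}.

The hypotheses on the noise are those of \cite{RSSZ25}.
\begin{enumerate}
\item[(A0)] $\phi_l\in C_b^\infty(\R^d)$, and $|x|^2\partial^\nu\phi_l(x)\to0$ as $|x|\to\infty$ for $\nu\ne0$.
\item[(A1)] Almost surely $g_l\in L^2(\R^+)$ and $g_l$ is controlled by $B$. Both $g_l$ and its derivative $(g'_{lj})$ are adapted. With $h_l(t)=\int_t^\infty g_l^2\,ds$, one of the following holds for all $l$.

\noindent Case (I): $\sum_{|\nu|\le4}|\partial^\nu\phi_l(x)|\le Ce^{-c_l|x|}$ for some $c_l>0$.

\noindent Case (II): $\sum_{|\nu|\le4}|\partial^\nu\phi_l(x)|\le C|x|^{-\nu_*}$, and there is a deterministic $c^*$ such that almost surely $h_l(t)\log(1/h_l(t))\le c^*t^{-2}$ for all large $t$.
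\end{enumerate}
Put $\phi(s)=e^{-s}$ in Case (I) and $\phi(s)=s^{-\nu_*}$ in Case (II). We use the real scalar product $\la u,v\ra=\re\int u\bar v\,dx$, and set
\[
\Xi_l=i\phi_lg_lX,\qquad \Xi'_{lj}=i\phi_lg'_{lj}X-\phi_j\phi_lg_jg_lX .
\]

\begin{definition}\label{def}
Fix $\omega\in\Omega$. A map $X:[T_0,\infty)\to H^1$ solves \eqref{SNLS} if the following holds for every complex $\varphi\in C_c^\infty$. The path $\la X,\varphi\ra$ is continuous. The path $\la\Xi_l,\varphi\ra$ is controlled by $B$ with derivative $\la\Xi'_{lj},\varphi\ra$, both terms of which are locally $\alpha$-H\"older. For $T_0\le s<t$,
\[
\la X_{st},\varphi\ra=\int_s^t\la i\Delta X+if(X)-\mu X,\varphi\ra\,dr+\sum_l\int_s^t\la\Xi_l,\varphi\ra\,dB_l .
\]
\end{definition}

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$. It is a Schwartz function, and $Q$ and $\nabla Q$ decay exponentially (see \cite{BL83,C03}). For $1\le k\le K$ fix $w_k>0$, $\alpha_k^0\in\R^d$, $\theta_k^0\in\R$ and pairwise distinct velocities $v_k\in\R^d\setminus\{0\}$. Define
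\[
(\Gamma_k(t)Z)(x)=w_k^{-\frac2{p-1}}Z\Big(\frac{x-v_kt-\alpha_k^0}{w_k}\Big)e^{i(\frac12v_k\cdot x-\frac14|v_k|^2t+w_k^{-2}t+\theta_k^0)} .
\]
The solitary waves are $R_k(t)=\Gamma_k(t)Q$, and $R=\sum_kR_k$. Finally, let
\begin{equation}\label{W}
\beta_l(t)=-\int_t^\infty g_l\,dB_l,\qquad W_*(t,x)=i\sum_l\beta_l(t)\phi_l(x).
\end{equation}
The following is the main theorem of \cite{RSSZ25}.

\begin{theorem}\label{main}
Assume {\rm(A0)} and {\rm(A1)}, with $\nu_*\ge\nu_0$ in Case {\rm(II)}, where $\nu_0$ is the deterministic constant in \eqref{nu0}. There are deterministic $C,\delta>0$ and a positive random time $T_0$ such that, for almost every $\omega$, \eqref{SNLS} has an $H^1$-valued solution $X$ on $[T_0,\infty)$ with
\begin{align}
\|e^{-W_*(t)}X(t)-R(t)\|_{H^1}&\le Ct\phi^{\frac12}(\delta t),\label{rate1}\\
\|X(t)-R(t)\|_{H^1}&\le C\sum_l\Big(h_l(t)\log\frac1{h_l(t)}\Big)^{\frac12}+Ct\phi^{\frac12}(\delta t)\label{rate2}
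\end{align}
for all $t\ge T_0$.
\end{theorem}

\begin{remark}
The condition $v_k\ne0$ is explicit in \cite{RSZ23}. In \cite{RSSZ25} it is not displayed, but the proof uses it: the noise terms are estimated for $t\ge8|\alpha_k^0|/|v_k|$, by $\phi(|v_k|t/4)$. It cannot be dropped, since \eqref{rate1} can fail for a soliton at rest (Remark \ref{rest}).
\end{remark}

\begin{remark}
The solution is bounded and weakly continuous in $H^1$, which gives the continuity required in Definition \ref{def}. Strong $H^1$ continuity and uniqueness for the Cauchy problem belong to the local theory \cite{BRZ16,HRZ19}. They are not part of Theorem \ref{main}, and we neither use nor reprove them.
\end{remark}

\subsection{Strategy of the proof}
For a continuous path $\beta$ in $\R^N$, put $|\beta|=\sum_l|\beta_l|$ and
\[
\psi=\sum_l\beta_l\phi_l,\qquad A=\nabla\psi,\qquad P=2A\cdot\nabla+\dv A+i|A|^2 .
\]
Then $i\Delta(e^{i\psi}u)=e^{i\psi}(i\Delta u-Pu)$. As in \cite{HRZ19,RSZ23,RSSZ25}, the substitution $X=e^{W_*}u$ leads to
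\begin{equation}\label{RNLS}
\partial_tu=i\Delta u+if(u)-Pu. \tag{RNLS}
\end{equation}
By a solution of \eqref{RNLS} we mean a bounded, weakly continuous $H^1$-valued map which satisfies the time-integrated equation in $H^{-1}$. Let
\[
q=\min\{p,2\},\qquad
\rho(t)=\begin{cases}e^{-\delta t/2}&\text{in Case (I)},\\ t^{1-\nu_*/2}&\text{in Case (II)},\end{cases}
\qquad \lambda=-\frac{\dot\rho}{\rho}.
\]
Thus $\lambda=\delta/2$ in Case (I) and $\lambda=(\nu_*/2-1)/t$ in Case (II). Theorem \ref{main} will follow from a deterministic statement.

\begin{theorem}\label{det}
There is $\kappa\in(0,1]$, depending only on $d,p,N$, the solitons and $\max_l\|\nabla\phi_l\|_{W^{2,\infty}}$, with the following property. Let $\delta$ be given by \eqref{delta} in Case {\rm(I)}, and let $\nu_*\ge2+\frac6{q-1}$ in Case {\rm(II)}. There is $T_1$ such that, if $T\ge T_1$ and $\beta:[T,\infty)\to\R^N$ is continuous with
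\begin{equation}\label{small}
\max\{t^{-1},|\beta(t)|\}\le\kappa\lambda(t)\qquad\text{for all }t\ge T,
\end{equation}
then \eqref{RNLS} has a solution on $[T,\infty)$ with $\|u(t)-R(t)\|_{H^1}\le\rho(t)$ for all $t\ge T$.
\end{theorem}

The proof works directly with $\ve=u-R$ and has three steps.

\medskip\noindent{\bf $\bullet$ Mode equations.}
The linearized energy is coercive up to finitely many scalar products. Those usually chosen, with $\nabla Q$ and $iQ$, have time derivatives of size $\|\ve\|_{H^1}$, which is why they are removed by modulation. We use instead scalar products with functions spanning an invariant subspace of the adjoint linearized flow. They solve a linear system with constant coefficients, up to an error $O(t^{-3}\rho)$. Integrating the Jordan blocks of this system costs only a factor $t^2$. So these scalar products need not be set to zero.

\medskip\noindent{\bf $\bullet$ Bootstrap estimate.}
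A localized energy then gives $\|\ve\|_{H^1}\le\rho$, as long as the $K$ modes which grow backward in time stay below $t^{-2}\rho$. The same computation covers both cases of (A1).

\medskip\noindent{\bf $\bullet$ Topological argument and compactness.}
Brouwer's theorem selects final data for which these $K$ modes stay small. We truncate the nonlinearity and smooth $\beta$, so the approximating solutions are global and depend continuously on their data in $L^2$. Weak compactness suffices to pass to the limit.

\medskip
Compared with \cite{RSSZ25}, this removes the geometrical decomposition, the modulation equations, the nonlinear inversion for the final data, the exponential decay of the eigenfunctions, the tightness argument, and the Cauchy theory for \eqref{RNLS} based on Strichartz and local smoothing estimates. The only substantial input on solitons is the classical fact \eqref{eig}--\eqref{coer0} about a single ground state, which \cite{RSSZ25} also quotes.

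Several ingredients are borrowed. The backward construction and the localized energy come from \cite{M90,MM06,MMT06}, and the topological argument from \cite{CMM11}. The generalized kernel consists of the secular modes of Weinstein \cite{W85}. Its use alongside an energy estimate has a precedent for Klein--Gordon equations with moving potentials \cite{CJ19}. Unmodulated remainders appear in \cite{CL11} for large relative speeds, and in \cite{C14,CF21}, where the kernel directions are subtracted by a linear modulation. Our choice of final data is that of Combet \cite{C14}. Truncation followed by weak compactness is the classical way to build weak solutions (see \cite{C03}). The two stochastic lemmas in Section \ref{sec5} follow computations of \cite{RSZ23}. The contribution here is to combine these so that neither modulation nor dispersive estimates are needed.

\begin{notation}
Constants $c_0,C_0>0$ depend only on the quantities allowed for $\kappa$ in Theorem \ref{det}. In particular they do not depend on $\nu_*$. Constants $c,C>0$, and those in $O(\cdot)$, may also depend on the decay bounds for $\phi_l$ in (A1). All may change from line to line. In Sections \ref{sec2}--\ref{sec4} none depends on $t$, $T$, $\beta$ or the approximation index $n$, and $t\ge1$. We view $f$ as a map of $\R^2$, so that $f'(z)$ is a symmetric real-linear map. It is H\"older continuous of order $q-1$ on bounded sets.
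\end{notation}

\section{Linearized operator and approximating equations}\label{sec2}

\subsection{Linearized Schr\"odinger operator}
Let $L=-\Delta+1-f'(Q)$, that is,
\[
L(h_1+ih_2)=(-\Delta+1-pQ^{p-1})h_1+i(-\Delta+1-Q^{p-1})h_2 .
\]
There exist $e_0>0$ and nonzero Schwartz functions $Y^\pm$ such that
\begin{equation}\label{eig}
iLY^\pm=\pm e_0Y^\pm
\end{equation}
and, for all $h\in H^1$,
\begin{equation}\label{coer0}
\la Lh,h\ra\ge c_0\|h\|_{H^1}^2-C_0\Big(\sum_j\la h,\partial_jQ\ra^2+\la h,iQ\ra^2+\sum_\pm\la h,iY^\pm\ra^2\Big).
\end{equation}
See the section on NLS in \cite{CMM11}, and \cite{W85,G90,DR10,CFR22}.

Let $\Lambda Q=\frac2{p-1}Q+x\cdot\nabla Q$, and consider the $2d+4$ Schwartz functions
\[
\mathcal Z=\{Q,\ i\Lambda Q,\ i\partial_jQ,\ x_jQ,\ iY^+,\ iY^-:\ 1\le j\le d\}.
\]
The equation for $Q$ gives $L(iQ)=L\partial_jQ=0$, $L\Lambda Q=-2Q$ and $L(ix_jQ)=-2i\partial_jQ$. With \eqref{eig}, this shows that the map $Z\mapsto L(iZ)$ acts on $\mathcal Z$ by
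\begin{equation}\label{table}
i\Lambda Q\mapsto2Q,\quad Q\mapsto0,\qquad x_jQ\mapsto-2i\partial_jQ,\quad i\partial_jQ\mapsto0,\qquad iY^\pm\mapsto\pm e_0\,iY^\pm .
\end{equation}

\begin{lemma}\label{coer1}
For all $h\in H^1$, $\la Lh,h\ra\ge c_0\|h\|_{H^1}^2-C_0\sum_{Z\in\mathcal Z}\la h,Z\ra^2$.
\end{lemma}

\begin{proof}
Write $h=h_0+h_\perp$, where $h_0$ is the orthogonal projection on the real span of the $\partial_jQ$ and $iQ$. We have $Lh_0=0$. Also $\la h_0,iY^\pm\ra=0$, because $iY^\pm$ lies in the range of $L$. Hence \eqref{coer0}, applied to $h_\perp$, gives
\[
\la Lh,h\ra\ge c_0\|h_\perp\|_{H^1}^2-C_0\sum_\pm\la h,iY^\pm\ra^2 .
\]
The matrix of scalar products of $(\partial_jQ,iQ)$ with $(x_jQ,i\Lambda Q)$ is diagonal. Its entries are $-\frac12\|Q\|_{L^2}^2$ and $(\frac2{p-1}-\frac d2)\|Q\|_{L^2}^2$, which are nonzero. Therefore
\[
\|h_0\|_{H^1}\le C_0\Big(\sum_j|\la h,x_jQ\ra|+|\la h,i\Lambda Q\ra|+\|h_\perp\|_{L^2}\Big),
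\]
and the lemma follows.
\end{proof}

To transfer this to the $k$th soliton, set
\[
S_k=w_k^{-2}+\tfrac14|v_k|^2+iv_k\cdot\nabla,\qquad L_k=-\Delta+S_k-f'(R_k).
\]
Both operators are symmetric, and direct differentiation gives
\begin{equation}\label{sym}
\partial_t\Gamma_kZ=iS_k\Gamma_kZ,\qquad L_k\Gamma_kZ=w_k^{-2}\Gamma_kLZ,\qquad(-\Delta+S_k)R_k=f(R_k).
\end{equation}
The map $\Gamma_k$ multiplies scalar products by a positive constant, and it is an isomorphism of $H^1$ uniformly in $t$. So Lemma \ref{coer1} yields
\begin{equation}\label{coerk}
\la L_kh,h\ra\ge c_0\|h\|_{H^1}^2-C_0\sum_{Z\in\mathcal Z}\la h,\Gamma_kZ\ra^2 .
\end{equation}

\subsection{Decoupling}
Fix $r>0$ with $4r\le|v_k|$ and $4r\le|v_j-v_k|$ for $j\ne k$. The balls $D_k(t)=\{|x-v_kt|\le rt\}$ are disjoint, and $|x|\ge3rt$ on their union $D(t)$. By the decay of $Q$ and of Schwartz functions,
\begin{equation}\label{tail}
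|R_k|+|\nabla R_k|\le Ce^{-ct}e^{-c|x-v_kt|}\ \text{ on }D_k^c,\qquad \|\Gamma_kZ\|_{L^2(D_k^c)}\le Ct^{-3}\ \text{ for }Z\in\mathcal Z.
\end{equation}
Thus $R-R_k$ is exponentially small on $D_k$, and every $R_k$ is exponentially small on $D^c$. Since $f$ is locally Lipschitz and $f'$ is locally H\"older, with $f(0)=0$ and $f'(0)=0$,
\begin{equation}\label{inter}
\Big\|f(R)-\sum_jf(R_j)\Big\|_{L^2}+\|f'(R)-f'(R_k)\|_{L^\infty(D_k\cup D^c)}\le Ce^{-ct}.
\end{equation}
Let $\Phi=\sum_l\sum_{1\le|\nu|\le3}|\partial^\nu\phi_l|$. Let $\eta(t)=e^{-ct}$ in Case (I) and $\eta(t)=t^{-\nu_*}$ in Case (II). We fix $c$ in Case (I) so small that each of the finitely many exponentially small errors in Sections \ref{sec2} and \ref{sec3} is $O(\eta)$. By (A1),
\begin{equation}\label{Phi}
\Phi\le C_0\ \text{ on }\R^d,\qquad\Phi\le C\eta(t)\ \text{ on }D(t).
\end{equation}
If $|\beta|\le1$, we also have the pointwise bound
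\begin{equation}\label{Pbd}
|Ph|\le C_0|\beta|\,\Phi\,(|h|+|\nabla h|).
\end{equation}

\subsection{Approximating equations}
Let $\beta$ satisfy \eqref{small}, and let $n>T$ be an integer. We take $T_1$ so large that $\lambda(T_1)\le1$ and $T_1\ge1+\sum_k\|R_k\|_{L^\infty}$. Define
\[
f_n(z)=\min\{|z|,n\}^{p-1}z,\qquad F_n(z)=\int_0^{|z|}\min\{s,n\}^{p-1}s\,ds .
\]
Then $f_n=\nabla F_n$ is globally Lipschitz, $|f_n(z)|\le|z|^p$ and $F_n(z)\le|z|^{p+1}$. Uniformly in $n$,
\begin{equation}\label{taylor}
|f_n(R+h)-f(R)-f'(R)h|\le C(|h|^q+|h|^p),\qquad h\in\mathbb C .
\end{equation}
Indeed, for $|h|\le1$ the truncation is inactive and $f'$ is H\"older. For $|h|\ge1$ each term is $O(|h|^p)$.

Let $\beta^n(t)=\int\beta(t+s)\varrho_n(s)\,ds$, where $\varrho_n$ is a smooth probability density supported in $[0,1/n]$. Since $\lambda$ is nonincreasing, $\beta^n$ also satisfies \eqref{small}. In particular $|\beta^n|\le1$. With $\psi_n$ and $P_n$ built from $\beta^n$, consider
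\begin{equation}\label{app}
\partial_tu=i\Delta u+if_n(u)-P_nu\quad\text{on }[T,n],\qquad u(n)\in H^2\text{ given}.
\end{equation}
For $X=e^{i\psi_n}u$ this reads $\partial_tX=i\Delta X+if_n(X)+i\dot\psi_nX$, a globally Lipschitz perturbation of the free equation in $L^2$. Picard iteration gives a unique solution on all of $[T,n]$, which depends continuously on $u(n)$ in $C([T,n];L^2)$. Since the datum is in $H^2$, Gronwall's inequality for time differences shows that $X$, and hence the forcing term, is Lipschitz in time with values in $L^2$. Therefore
\[
u\in C([T,n];H^2)\cap C^1([T,n];L^2);
\]
see \cite[Chapter 4]{CH98}. This regularity justifies the computations below.

\section{Mode equations and remainder}\label{sec3}

In this section $u$ solves \eqref{app} and $\ve=u-R$. We write $\beta,A,P$ for the objects built from $\beta^n$. All estimates are stated at times when $\|\ve\|_{H^1}\le1$.

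\subsection{Control of the modes}
Put $a_{k,Z}=\la\ve,\Gamma_kZ\ra$. Let $\bb\in\R^K$ have the components $b_k=a_{k,iY^-}$, and let $\ba$ collect all the other $a_{k,Z}$ with $Z\in\mathcal Z$.

\begin{lemma}[Mode equations]\label{modes}
With $E=\|\ve\|_{H^1}^q+t^{-3}\|\ve\|_{H^1}+\eta$,
\[
\dot\ba=M\ba+O(E),\qquad\dot b_k=-e_0w_k^{-2}b_k+O(E),
\]
where $M$ is a constant matrix such that $\|e^{-sM}\|\le C(1+s)$ for $s\ge0$.
\end{lemma}

\begin{proof}
Since $\partial_tR=i\Delta R+i\sum_jf(R_j)$, for each $k$ we have $\partial_t\ve=iS_k\ve-iL_k\ve+G_k$, where
\[
G_k=i\big[f_n(R+\ve)-f(R)-f'(R)\ve\big]+i\Big[f(R)-\sum_jf(R_j)\Big]-PR+i\big[f'(R)-f'(R_k)\big]\ve-P\ve .
\]
The operator $iS_k$ is skew-symmetric, so \eqref{sym} gives
\[
\dot a_{k,Z}=w_k^{-2}\la\ve,\Gamma_kL(iZ)\ra+\la G_k,\Gamma_kZ\ra .
\]
By \eqref{table}, the first term on the right is the stated linear part. The matrix $M$ is block diagonal, and its blocks are the positive numbers $e_0w_k^{-2}$ and nilpotent $2\times2$ matrices. This gives the bound on $e^{-sM}$.

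It remains to pair the five terms of $G_k$ with $\Gamma_kZ$. The first contributes $O(\|\ve\|_{H^1}^q)$, by \eqref{taylor}, H\"older's inequality and $H^1\subset L^{q+1}\cap L^{p+1}$. The second and third are $O(\eta)$ in $L^2$, by \eqref{tail}--\eqref{Pbd}. The last two are bounded pointwise by $|\ve|+|\nabla\ve|$ times a coefficient which is $O(\eta)$ on $D_k$ and $O(1)$ elsewhere. By \eqref{tail} they contribute $O((\eta+t^{-3})\|\ve\|_{H^1})$.
\end{proof}

\subsection{Control of the remainder}
For $2\le k\le K$ choose a smooth $\vartheta_k:\R^d\to[0,\frac\pi2]$, equal to $\frac\pi2$ on $\{|y-v_k|\le r\}$ and supported in $\{|y-v_k|<2r\}$. Put
\[
\chi_k=\sin\vartheta_k(x/t)\quad(k\ge2),\qquad\chi_1=\cos\sum_{k\ge2}\vartheta_k(x/t).
\]
Then $\sum_k\chi_k^2=1$ and $\chi_k=1$ on $D_k$. The first and second derivatives of $\chi_k$ in $(t,x)$ vanish on $D$ and are bounded by $C_0/t$. Define
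\begin{align*}
\G(t,u)&=\frac12\sum_k\int\chi_k^2\Big(\big|\nabla u-\tfrac i2v_ku\big|^2+w_k^{-2}|u|^2\Big)dx-\int F_n(u)\,dx\\
&=\frac12\la(-\Delta+S)u,u\ra-\int F_n(u)\,dx .
\end{align*}
Here $S$ is the symmetric operator
\[
S=m+iV\cdot\nabla+\tfrac i2\dv V,\qquad m=\sum_k\chi_k^2\big(w_k^{-2}+\tfrac14|v_k|^2\big),\qquad V=\sum_k\chi_k^2v_k .
\]
Note that $S=S_k$ on $D_k$.

\begin{lemma}[Variation of the Lyapunov functional]\label{var}
We have
\[
\Big|\frac d{dt}\G(t,u(t))\Big|\le C_0\big(t^{-1}+|\beta|\big)\|\ve\|_{H^1}^2+C\eta .
\]
\end{lemma}

\begin{proof}
Let $\mathcal N=\Delta u+f_n(u)$. The gradient of $\G$ in $u$ is $Su-\mathcal N$, and $\partial_tu=i\mathcal N-Pu$. Hence
\[
\frac d{dt}\G=\frac12\la\dot Su,u\ra-\la Su,Pu\ra+\la\mathcal N,(P-iS)u\ra .
\]
We have $P-iS=U\cdot\nabla+\frac12\dv U+i\zeta$, with the real coefficients $U=2A+V$ and $\zeta=|A|^2-m$. Integration by parts gives
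\begin{align*}
\la\mathcal N,(P-iS)u\ra={}&-\int\sum_{j,j'}\partial_jU_{j'}\re(\partial_ju\,\partial_{j'}\bar u)-\frac12\int\nabla\dv U\cdot\re(\bar u\nabla u)\\
&-\int\nabla\zeta\cdot\im(\bar u\nabla u)+\int\dv U\Big(\frac12f_n(u)\bar u-F_n(u)\Big).
\end{align*}
The coefficients in this formula, those of $\dot S$, and by \eqref{Pbd} those of $P$, are bounded by $C_0\Theta$, where $\Theta=t^{-1}\mathbf 1_{D^c}+|\beta|\Phi$. With $e(u)=|\nabla u|^2+|u|^2+|u|^{p+1}$ we obtain
\[
\Big|\frac d{dt}\G\Big|\le C_0\int\Theta\,e(u)\le C_0\|\Theta\|_{L^\infty}\int e(\ve)+C_0\int\Theta\,e(R).
\]
Now $\|\Theta\|_{L^\infty}\le C_0(t^{-1}+|\beta|)$, and $\int e(\ve)\le C_0\|\ve\|_{H^1}^2$ by the Sobolev inequality. The last integral is $O(\eta)$, by \eqref{Phi} on $D$ and by \eqref{tail} on $D^c$.
\end{proof}

\begin{lemma}[Coercivity]\label{coer}
There is a constant $\G_\infty$ such that
\[
c_0\|\ve\|_{H^1}^2-C\Big(|\ba|^2+|\bb|^2+t^{-1}\|\ve\|_{H^1}^2+\|\ve\|_{H^1}^{q+1}+\eta\Big)\le\G(t,u)-\G_\infty\le C\big(\|\ve\|_{H^1}^2+\eta\big).
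\]
\end{lemma}

\begin{proof}
Integrating \eqref{taylor} along the segment from $0$ to $\ve$, and using the Sobolev inequality, we get
\[
\G(t,u)=\G(t,R)+\la(-\Delta+S)R-f(R),\ve\ra+\tfrac12H+O(\|\ve\|_{H^1}^{q+1}),
\]
where $H=\la(-\Delta+S-f'(R))\ve,\ve\ra$.

The quantity $\G_k=\frac12\la(-\Delta+S_k)R_k,R_k\ra-\frac1{p+1}\|R_k\|_{L^{p+1}}^{p+1}$ does not depend on $t$. By \eqref{tail}, the part of $\G(t,R)$ coming from $D_k$ is $\G_k+O(e^{-ct})$, and the part coming from $D^c$ is $O(e^{-ct})$. We take $\G_\infty=\sum_k\G_k$.

The linear term is $O(e^{-ct})$. Indeed, by \eqref{sym},
\[
(-\Delta+S)R-f(R)=\sum_k(S-S_k)R_k+\sum_kf(R_k)-f(R),
\]
which is $O(e^{-ct})$ in $L^2$ by \eqref{tail} and \eqref{inter}. Since $|H|\le C\|\ve\|_{H^1}^2$, the upper bound follows.

For the lower bound, note that $f'(R)-\sum_k\chi_k^2f'(R_k)=O(e^{-ct})$ in $L^\infty$, by \eqref{inter}. Moving $\chi_k$ inside the gradient costs $O(t^{-1}\|\ve\|_{H^1}^2)$. Thus
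\[
H=\sum_k\la L_k(\chi_k\ve),\chi_k\ve\ra+O(t^{-1}\|\ve\|_{H^1}^2).
\]
Apply \eqref{coerk} to each $\chi_k\ve$. From $\sum_k\chi_k^2=1$ and \eqref{tail} we have
\[
\sum_k\|\chi_k\ve\|_{H^1}^2=\|\ve\|_{H^1}^2+\sum_k\|\ve\nabla\chi_k\|_{L^2}^2,\qquad\la\chi_k\ve,\Gamma_kZ\ra=a_{k,Z}+O(t^{-3}\|\ve\|_{H^1}).
\]
Hence $H\ge c_0\|\ve\|_{H^1}^2-C(|\ba|^2+|\bb|^2+t^{-1}\|\ve\|_{H^1}^2)$, which completes the proof.
\end{proof}

\section{Uniform estimates of approximating solutions}\label{sec4}

Let $e_*=e_0\min_kw_k^{-2}$. With $C_0$ from Lemma \ref{var}, $c_0$ from Lemma \ref{coer} and $c$ from the definition of $\eta$, set
\begin{equation}\label{delta}
\kappa=\min\Big\{1,\frac{c_0}{8C_0}\Big\},\qquad\delta=\min\Big\{1,\frac c2,e_*\Big\}\ \text{ in Case (I)}.
\end{equation}
Under the hypotheses of Theorem \ref{det}, in both cases $\rho\le1$ is decreasing, $\lambda\le e_*/2$ for large $t$, and
\begin{equation}\label{rho}
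\rho^{q-1}\le Ct^{-3},\qquad\eta\le Ct^{-3}\rho,\qquad\eta(t)+\int_t^\infty\eta\,ds\le Ct^{-1}\rho^2 .
\end{equation}
In Case (I) this holds because $\eta\le\rho^4$. In Case (II) it holds because $(q-1)(\nu_*/2-1)\ge3$, $\nu_*\ge4$ and $t^{-1}\rho^2=t^{1-\nu_*}$. In particular, the error in Lemma \ref{modes} satisfies
\begin{equation}\label{E}
E\le Ct^{-3}\rho\qquad\text{whenever }\|\ve\|_{H^1}\le\rho .
\end{equation}
Below, $T_1$ is increased finitely many times, independently of $n$ and $\beta$.

We now choose the final data. Put $\sigma(t)=t^{-2}\rho(t)$. By \eqref{tail}, the Gram matrix of the $K$ functions $\Gamma_k(n)iY^-$ converges to a positive diagonal matrix as $n\to\infty$. So for $T_1$ large and $\xi\in\R^K$, $|\xi|\le1$, there is a unique $\ve(n)$ in their real span with $\bb(n)=\sigma(n)\xi$. It is linear in $\xi$, and
\begin{equation}\label{final}
\|\ve(n)\|_{H^1}+|\ba(n)|\le Cn^{-2}\rho(n).
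\end{equation}
Let $u^\xi$ solve \eqref{app} with final datum $R(n)+\ve(n)$.

\begin{theorem}[Uniform estimate]\label{unif}
For every integer $n>T$ there is $\xi$ with $|\xi|\le1$ such that $\|u^\xi(t)-R(t)\|_{H^1}\le\rho(t)$ for all $t\in[T,n]$.
\end{theorem}

\subsection{Bootstrap estimate}

\begin{proposition}\label{boot}
Let $|\xi|\le1$ and $t_0\in[T,n]$. If $|\bb|\le\sigma$ on $[t_0,n]$, then $\|\ve\|_{H^1}\le\rho$ on $[t_0,n]$.
\end{proposition}

\begin{proof}
By \eqref{final}, $\|\ve(n)\|_{H^1}\le\rho(n)/2$. By continuity it suffices to show that $\|\ve(t)\|_{H^1}\le\rho(t)/2$ whenever $t\in[t_0,n]$ and $\|\ve\|_{H^1}\le\rho$ on $[t,n]$.

First, Lemma \ref{modes}, Duhamel's formula, \eqref{E} and \eqref{final} give
\[
|\ba(t)|\le Cn|\ba(n)|+C\int_t^ns\cdot s^{-3}\rho(s)\,ds\le Ct^{-1}\rho(t).
\]
Next, use the lower bound of Lemma \ref{coer} at time $t$, its upper bound at time $n$, and Lemma \ref{var} in between. By \eqref{rho}, \eqref{final} and the bounds on $\ba$ and $\bb$, all error terms are $O(t^{-1}\rho(t)^2)$. Hence
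\[
c_0\|\ve(t)\|_{H^1}^2\le C_0\int_t^n\big(s^{-1}+|\beta^n(s)|\big)\rho(s)^2\,ds+Ct^{-1}\rho(t)^2 .
\]
By \eqref{small}, the integral is at most $\int_t^\infty2\kappa\lambda\rho^2\,ds=\kappa\rho(t)^2$. So $\|\ve(t)\|_{H^1}^2\le(\frac18+Ct^{-1})\rho(t)^2\le\frac14\rho(t)^2$ for $T_1$ large.
\end{proof}

\subsection{Topological argument}

\begin{proof}[Proof of Theorem \ref{unif}]
The function $y(t,\xi)=\bb(t)/\sigma(t)$ is defined for all $t\in[T,n]$ and $|\xi|\le1$. It is jointly continuous, because $\bb$ depends only on scalar products in $L^2$. Also $y(n,\xi)=\xi$. Let $\tau(\xi)$ be the least $t\in[T,n]$ such that $|y(\cdot,\xi)|\le1$ on $[t,n]$. By Proposition \ref{boot}, it suffices to find $\xi$ with $\tau(\xi)=T$.

Suppose that $\tau(\xi)>T$ for all $\xi$, so that $|y(\tau(\xi),\xi)|=1$. Proposition \ref{boot} shows that \eqref{E} holds on $[\tau(\xi),n]$. At any time in this interval at which $|y|=1$, Lemma \ref{modes} therefore gives
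\[
\frac12\frac d{dt}|y|^2\le-e_*+\lambda+\frac2t+\frac Ct<0,
\]
for $T_1$ large. It follows that $|y|<1$ on $(\tau(\xi),n]$ and that $|y|>1$ just before $\tau(\xi)$. It also follows that $\tau(\xi)=n$ if $|\xi|=1$.

For small $s>0$, the inequalities $|y(\tau(\xi)-s,\xi')|>1$ and $|y(\cdot,\xi')|<1$ on $[\tau(\xi)+s,n]$ persist for $\xi'$ near $\xi$. (The last interval may be empty.) They imply $|\tau(\xi')-\tau(\xi)|\le s$, so $\tau$ is continuous. Thus $\xi\mapsto y(\tau(\xi),\xi)$ is a continuous retraction of the closed unit ball of $\R^K$ onto its boundary. This contradicts Brouwer's theorem.
\end{proof}

\section{Proof of main results}\label{sec5}

\begin{proof}[Proof of Theorem \ref{det}]
Let $u_n$ be the solutions given by Theorem \ref{unif}. They are uniformly bounded in $H^1$. Since $L^{(p+1)/p}\subset H^{-1}$, equation \eqref{app} shows that they are uniformly Lipschitz in time with values in $H^{-1}$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence satisfies $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t\ge T$. The limit is Lipschitz in $H^{-1}$ and satisfies $\|u(t)-R(t)\|_{H^1}\le\rho(t)$. In particular it is weakly continuous in $H^1$.

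For each $t$, Rellich's theorem gives $f(u_n(t))\to f(u(t))$ in $L^1_{\rm loc}$. Moreover,
\[
\|f_n(u_n)-f(u_n)\|_{L^1}\le n^{-1}\|u_n\|_{L^{p+1}}^{p+1}\to0,
\]
and $\beta^n(t)\to\beta(t)$. Test \eqref{app} against $\varphi\in C_c^\infty$, integrate in time and apply dominated convergence. This shows that $u$ solves \eqref{RNLS}.
\end{proof}

From now on $\beta$ is the random path \eqref{W}.

\begin{lemma}[Control of noise]\label{noise}
Almost surely, $|\beta_l(t)|\le2\big(h_l(t)\log(1/h_l(t))\big)^{1/2}$ for all large $t$, where $0\log(1/0)=0$.
\end{lemma}

\begin{proof}
By the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY99}, $\int_0^tg_l\,dB_l=\widetilde B(h_l(0)-h_l(t))$ for a Brownian motion $\widetilde B$, possibly on an enlarged space. Thus $\beta_l(t)$ is, up to sign, an increment of $\widetilde B$ over a subinterval of $[0,h_l(0)]$ of length $h_l(t)\to0$. By L\'evy's theorem \cite[Theorem I.2.7]{RY99}, almost surely the modulus of continuity of $\widetilde B$ on every interval $[0,s]$, $s>0$, is asymptotic to $(2h\log(1/h))^{1/2}$ as $h\to0$.
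\end{proof}

\begin{lemma}[Rescaling]\label{rough}
Almost surely, for every $T$ and every solution $u$ of \eqref{RNLS} on $[T,\infty)$, the map $X=e^{W_*}u$ solves \eqref{SNLS} in the sense of Definition \ref{def}.
\end{lemma}

\begin{proof}
Write $W=W_*$. We work on a compact time interval, and the constants may depend on $\omega$. By \eqref{sew} we have, in $W^{1,\infty}$,
\[
W_{st}=\sum_li\phi_l\Big(g_l(s)B_{l,st}+\sum_jg'_{lj}(s)\mathbb B_{jl}(s,t)\Big)+O(|t-s|^{3\alpha}).
\]
Expand $e^{W_{st}}$ to second order, and use It\^o's identity $B_{j,st}B_{l,st}=\mathbb B_{jl}(s,t)+\mathbb B_{lj}(s,t)+\mathbf 1_{j=l}(t-s)$. Since functions in $W^{1,\infty}$ act boundedly on $H^{-1}$, we obtain, in $H^{-1}$,
\begin{equation}\label{r1}
(e^{W_{st}}-1)X(s)=-(\mu X)(s)(t-s)+J(s,t)+O(|t-s|^{3\alpha}),
\end{equation}
where $J(s,t)=\sum_l\Xi_l(s)B_{l,st}+\sum_{j,l}\Xi'_{lj}(s)\mathbb B_{jl}(s,t)$. On the other hand, \eqref{RNLS} says that $\partial_tu=e^{-W}(i\Delta X+if(X))$. As $1+\alpha>3\alpha$,
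\begin{equation}\label{r2}
e^{W(t)}u_{st}=\int_s^t\big(i\Delta X+if(X)\big)\,dr+O(|t-s|^{3\alpha}).
\end{equation}
The left sides of \eqref{r1} and \eqref{r2} add up to $X_{st}$. In particular $X_{st}=\sum_j\Xi_j(s)B_{j,st}+O(|t-s|^{2\alpha})$, and $X$ is $\alpha$-H\"older in $H^{-1}$. Multiplying by the controlled path $i\phi_lg_l$ shows that $\Xi_l$ is controlled with derivative $\Xi'_{lj}$, both terms of which are $\alpha$-H\"older. Since $\mu X$ is also $\alpha$-H\"older,
\begin{equation}\label{r3}
X_{st}=\int_s^t\big(i\Delta X+if(X)-\mu X\big)\,dr+J(s,t)+O(|t-s|^{3\alpha}).
\end{equation}
Test against $\varphi$ and sum over partitions with mesh tending to zero. The errors vanish because $3\alpha>1$, and the sums of $\la J,\varphi\ra$ converge to the rough integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set
\begin{equation}\label{nu0}
\nu_0=2+\frac6{q-1}+\frac{2+4N\sqrt{c^*}}{\kappa}.
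\end{equation}
Almost surely, the inequality in \eqref{small} holds for all large $t$. In Case (I) this is because $\beta(t)\to0$ and $\lambda$ is constant. In Case (II), Lemma \ref{noise} gives $|\beta(t)|\le2N\sqrt{c^*}/t$ for large $t$, while $\kappa\lambda(t)\ge(1+2N\sqrt{c^*})/t$.

Let $T_0$ be the least integer $T\ge T_1$ such that \eqref{small}, the bound of Lemma \ref{noise} and $\max_lh_l(t)<1$ hold for all $t\ge T$. It is almost surely finite, and it is measurable by the continuity of $\beta$ and $h_l$. Let $u$ be given by Theorem \ref{det} with $T=T_0(\omega)$. By Lemma \ref{rough}, $X=e^{W_*}u$ solves \eqref{SNLS} on $[T_0,\infty)$, with initial datum $X(T_0)\in H^1$.

We have $\rho(t)=\phi^{1/2}(\delta t)$ in Case (I) and $\rho(t)=t\phi^{1/2}(t)$ in Case (II), which gives \eqref{rate1}. Finally,
\[
\|X-u\|_{H^1}\le C\|e^{W_*}-1\|_{W^{1,\infty}}\|u\|_{H^1}\le C|\beta(t)|
\]
with a deterministic $C$. So \eqref{rate2} follows from \eqref{rate1} and Lemma \ref{noise}.
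\end{proof}

\begin{remark}[A soliton at rest]\label{rest}
We show that $v_k\neq0$ cannot be omitted. This is not used in the proof above.

First, Lemma \ref{rough} has a converse for solutions $X$ which are bounded in $H^1$. By \eqref{sew}, such a solution satisfies \eqref{r3} when tested against each $\varphi\in C_c^\infty$. By the Banach--Steinhaus theorem, the error is uniform over bounded sets of test functions. Subtracting \eqref{r1} gives \eqref{r2} in the same sense, for $u=e^{-W_*}X$. Multiplying by $e^{-W_*(t)}$ and summing over partitions gives \eqref{RNLS}.

Now take $K=N=1$, $R_1=e^{it}Q$, $0\ne\phi_1\in C_c^\infty$ and $g_1(t)=(1+t)^{-2}$. Both cases of (A1) hold, for every $\nu_*$. Suppose that \eqref{rate1} holds, with $\nu_*\ge6$ in Case (II). Then $z=e^{-it}u-Q$ is $O(t^{-2})$ in $H^1$, and
\[
\partial_tz=i\big(\Delta z-z+f(Q+z)-f(Q)\big)-Pz-PQ .
\]
Test against $\phi_1Q$, and note that $\la PQ,\phi_1Q\ra=-\beta_1\int Q^2|\nabla\phi_1|^2\,dx$. This gives $I_n:=\int_n^{n+1}\beta_1\,dt=O(n^{-2})$. But $I_n$ is a centered Gaussian variable with variance at least $h_1(n+1)=\frac13(n+2)^{-3}$. Hence $\mathbb P(|I_n|\le n^{-7/4})\to0$, and the event $\{I_n=O(n^{-2})\}$ has probability zero. So almost surely no solution satisfies \eqref{rate1}.
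\end{remark}

\begin{thebibliography}{99}

\bibitem{BRZ16} V. Barbu, M. R\"ockner, D. Zhang, Stochastic nonlinear Schr\"odinger equations, \emph{Nonlinear Anal.} 136 (2016), 168--194.

\bibitem{BL83} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations I, \emph{Arch. Rational Mech. Anal.} 82 (1983), 313--345.

\bibitem{CFR22} L. Campos, L. G. Farah, S. Roudenko, Threshold solutions for the nonlinear Schr\"odinger equation, \emph{Rev. Mat. Iberoam.} 38 (2022), 1637--1708.

\bibitem{C03} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, AMS, 2003.

\bibitem{CH98} T. Cazenave, A. Haraux, \emph{An Introduction to Semilinear Evolution Equations}, Oxford University Press, 1998.

\bibitem{CJ19} G. Chen, J. Jendrej, Lyapunov-type characterisation of exponential dichotomies with applications to the heat and Klein--Gordon equations, \emph{Trans. Amer. Math. Soc.} 372 (2019), 7461--7496.

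\bibitem{C14} V. Combet, Multi-existence of multi-solitons for the supercritical nonlinear Schr\"odinger equation in one dimension, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1961--1993.

\bibitem{CF21} R. C\^ote, X. Friederich, On smoothness and uniqueness of multi-solitons of the non-linear Schr\"odinger equations, \emph{Comm. Partial Differential Equations} 46 (2021), 2325--2385.

\bibitem{CL11} R. C\^ote, S. Le Coz, High-speed excited multi-solitons in nonlinear Schr\"odinger equations, \emph{J. Math. Pures Appl.} 96 (2011), 135--166.

\bibitem{CMM11} R. C\^ote, Y. Martel, F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, \emph{Rev. Mat. Iberoam.} 27 (2011), 273--302.

\bibitem{DR10} T. Duyckaerts, S. Roudenko, Threshold solutions for the focusing 3D cubic Schr\"odinger equation, \emph{Rev. Mat. Iberoam.} 26 (2010), 1--56.

\bibitem{FH14} P. Friz, M. Hairer, \emph{A Course on Rough Paths}, Springer, 2014.

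\bibitem{G90} M. Grillakis, Analysis of the linearization around a critical point of an infinite dimensional Hamiltonian system, \emph{Comm. Pure Appl. Math.} 43 (1990), 299--333.

\bibitem{HRZ19} S. Herr, M. R\"ockner, D. Zhang, Scattering for stochastic nonlinear Schr\"odinger equations, \emph{Comm. Math. Phys.} 368 (2019), 843--884.

\bibitem{MM06} Y. Martel, F. Merle, Multi solitary waves for nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 849--864.

\bibitem{MMT06} Y. Martel, F. Merle, T.-P. Tsai, Stability in $H^1$ of the sum of $K$ solitary waves for some nonlinear Schr\"odinger equations, \emph{Duke Math. J.} 133 (2006), 405--466.

\bibitem{M90} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, \emph{Comm. Math. Phys.} 129 (1990), 223--240.

\bibitem{RY99} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

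\bibitem{RSSZ25} M. R\"ockner, Y. Su, Y. Sun, D. Zhang, Multi-solitons to focusing mass-supercritical stochastic nonlinear Schr\"odinger equations, arXiv:2510.14410 (2025).

\bibitem{RSZ23} M. R\"ockner, Y. Su, D. Zhang, Multi solitary waves to stochastic nonlinear Schr\"odinger equations, \emph{Probab. Theory Related Fields} 186 (2023), 813--876.

\bibitem{W85} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985), 472--491.

\end{thebibliography}

\end{document}
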